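\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\title[Scattered spaces with hereditarily separable powers]{The heights of compact scattered spaces with hereditarily separable powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 54G12; Secondary 03E35, 46B26}

\begin{abstract}
Brech and Koszmider consistently constructed a compact scattered space of height $\omega_2$ whose finite powers are hereditarily separable. We determine all the heights which such spaces can have. It is consistent that every ordinal below $\omega_3$ occurs, and ZFC proves that no other ordinal does: a compact scattered space with hereditarily separable square has at most $\aleph_2$ points. The proof of the upper bound also shows that every Asplund space $C(K)$ of density at least $\aleph_3$ has an uncountable biorthogonal system, and that every Asplund space of density at least $\aleph_3$ has an uncountable almost biorthogonal system. Both statements consistently fail at $\aleph_2$.
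\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a nonempty compact scattered space (all spaces are Hausdorff). Its Cantor-Bendixson derivatives $K^{(\alpha)}$ are obtained from $K^{(0)}=K$ by discarding the isolated points at successor steps and intersecting at limit steps. Exactly one of the derivatives is finite and nonempty, and its index is the height $ht(K)$. The sets $K^{(\alpha)}\setminus K^{(\alpha+1)}$ are the levels of $K$.

The aim of this paper is to find out how tall $K$ can be if all its finite powers are hereditarily separable. Extending the terminology of \cite{BK}, we say that a compact scattered space of height $\theta$ is
\begin{itemize}
\item a cw($\theta$) space if its levels are countable;
\item an hs($\theta$) space if it is hereditarily separable;
\item an shs($\theta$) space if all its finite powers are hereditarily separable.
\end{itemize}
Each property implies the previous one. Juh\'asz and Weiss \cite{JW} obtained cw($\theta$) spaces in ZFC for all $\theta<\omega_2$. A cw($\omega_2$) space cannot exist under CH, but Baumgartner and Shelah \cite{BS} added one by forcing. Mart\'{\i}nez \cite{M} then proved the consistency of cw($\theta$) spaces for each $\theta<\omega_3$ (see \cite{MS} for later developments). These results do not address hereditary separability.

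For the strongest of the three properties, the classical example is Kunen's space of cardinality $\aleph_1$, constructed under CH (see \cite{N}). The main theorem of Brech and Koszmider \cite{BK} is that an shs($\omega_2$) space consistently exists. Finite products and one-point compactifications of countable sums make their space somewhat taller, but these operations do not reach the height $\omega_2\cdot\omega_1$. We prove the following.

\begin{teo}\label{main}\
\begin{enumerate}[(a)]
\item It is relatively consistent with ZFC that there is an shs($\theta$) space for every $\theta<\omega_3$.
\item In ZFC, if $K$ is a compact scattered space and $K^2$ is hereditarily separable, then $|K|\leq\aleph_2$. In particular, there is no shs($\theta$) space for any $\theta\geq\omega_3$.
\end{enumerate}
\end{teo}

Part (b) is an instance of the inequality $|K|\leq s(K^2)^{++}$, where $s$ is the spread, which we prove for all compact scattered spaces. We also prove that $|B|\leq irr(B)^{++}$ for every infinite superatomic Boolean algebra $B$, where $irr$ is the irredundance. By \cite{BK}, neither double successor can be replaced by a single one. The closest earlier bound of this kind known to us is due to Todorcevic \cite{T} for Boolean algebras and to Hida \cite{H} for compact spaces. It says that $w(K)\leq bd(K)\cdot hL(K)^+$, where $bd(K)$ is the supremum of the sizes of biorthogonal systems in $C(K)$ whose functionals are differences of two Dirac measures. It gives no information on scattered spaces, where $hL(K)=w(K)$.

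The problem has a counterpart in Banach spaces. By \cite{NP}, the space $C(K)$ is Asplund exactly when $K$ is scattered, and the example of \cite{BK} gives an Asplund space $C(K)$ of density $\aleph_2$ without uncountable biorthogonal systems. In Section 2 of \cite{K}, Koszmider asks whether a Banach space without uncountable biorthogonal systems can have density greater than $\aleph_2$. As a possible approach he mentions spaces $C(K)$ with $K$ scattered and all $K^n$ hereditarily separable. We show that no scattered $K$ can give such an example. Moreover, every Asplund space of density greater than $\aleph_2$ has uncountable $\varepsilon$-biorthogonal systems for all $\varepsilon>0$. We do not settle Koszmider's question for arbitrary Banach spaces. Nor do we settle the question, recorded in \cite{BK}, whether an hs($\omega_3$) space can exist when nothing is assumed about its square.

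Part (a) is proved in two steps. First we force an increasing sequence of locally compact scattered topologies on a set of $\aleph_2$ reals, each topology making one more digit of the reals continuous. The idea of refining a metric topology comes from the Kunen line \cite{JKR}. The forcing is a labelled version of the one of Rabus \cite{R} and Juh\'asz and Soukup \cite{JS}, and we adapt to it the asymmetric amalgamation of \cite{BK}. The second step involves no forcing. We use these topologies to compactify a well-founded tree of large rank, of the kind familiar from the proof of the Kunen-Martin theorem. The height comes from the rank of the tree, while hereditary separability can be checked one depth at a time.

The rest of this section introduces the forcing and the generic topologies. Section 2 contains the amalgamation lemma, and Section 3 the proof of Theorem \ref{main}(a). Section 4, which is independent of the forcing arguments, contains the proof of Theorem \ref{main}(b) and the applications to Boolean algebras and Banach spaces.

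We write $r|n$ for the restriction of a sequence $r$ to $n$. For $r,s\in\omega^\omega$, we write $r<^*s$ if $r(l)<s(l)$ for all but finitely many $l$. Banach spaces are real. We use freely that compact scattered spaces are zero-dimensional, and that hereditary separability is preserved by subspaces, continuous images and countable unions.

\begin{defi}[Brech, Koszmider \cite{BK}, Definition 3.1]\label{strong}
Let $f:[\omega_2]^2\to[\omega_2]^{\leq\omega}$ be such that $f(\{\xi,\eta\})\subseteq\min\{\xi,\eta\}$ for all distinct $\xi,\eta$. Then $f$ has the \emph{strong property $\Delta$} if every uncountable $\Delta$-system of finite subsets of $\omega_2$ has distinct members $a,b$ with the following properties. There is an order-preserving bijection $e:a\to b$ which fixes each point of $a\cap b$ and satisfies $\xi\leq e(\xi)$ for $\xi\in a$; and whenever $\xi\in a\setminus b$, $\eta\in b\setminus a$ and $\rho\in a\cap b$,
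\begin{enumerate}[(A)]
\item $a\cap\min\{\xi,\eta\}\subseteq f(\{\xi,\eta\})$;
\item if $\rho<\xi$, then $f(\{\rho,\eta\})\subseteq f(\{\xi,\eta\})$;
\item if $\rho<\eta$, then $f(\{\rho,\xi\})\subseteq f(\{\xi,\eta\})$.
\end{enumerate}
\end{defi}

\begin{teo}[Brech, Koszmider \cite{BK}, Theorem 4.12]\label{BKfunction}
The existence of a function with the strong property $\Delta$ is relatively consistent with ZFC.
\end{teo}

Fix such a function $f$.

\begin{defi}\label{forcing}
Let $r=(r_\xi)_{\xi<\omega_2}$ be a sequence in $\omega^\omega$. The forcing $\PP_{f,r}$ consists of the triples $p=(D_p,c_p,i_p)$ such that:
\begin{enumerate}[1.]
\item $D_p$ is a finite subset of $\omega_2$;
\item $c_p:D_p\times D_p\to\omega+1$, and the \emph{label} $c_p(\zeta,\xi)$ is $0$ if $\zeta>\xi$, is $\omega$ if $\zeta=\xi$, and is finite if $\zeta<\xi$;
\item $r_\zeta|c_p(\zeta,\xi)=r_\xi|c_p(\zeta,\xi)$ for all $\zeta,\xi\in D_p$;
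\item $i_p$ is a function on $[D_p]^2$ with $i_p(\{\eta,\xi\})\subseteq f(\{\eta,\xi\})\cap D_p$;
\item if $\zeta,\eta,\xi\in D_p$, $\eta<\xi$, $c_p(\zeta,\eta)>0$, and $c_p(\zeta,\gamma)=0$ for all $\gamma\in i_p(\{\eta,\xi\})$, then
$$c_p(\zeta,\xi)=\min\{c_p(\zeta,\eta),c_p(\eta,\xi)\}.$$
\end{enumerate}
We put $q\leq p$ if $D_q\supseteq D_p$, $c_q\supseteq c_p$ and $i_q\supseteq i_p$.
\end{defi}

If one remembers only which labels are positive, one gets a condition of the forcing of \cite{JS}.

Any ordinal below $\omega_2$ can be added to $D_p$: give the label $0$ to the new pairs of distinct points, and let $i_p$ be empty on the new pairs. Indeed, if the new point is $\zeta$ or $\eta$ in clause 5, then $\zeta=\eta$ and the equality is trivial. If it is $\xi$, both sides are $0$.

A generic filter therefore gives functions $c$ and $i$ which satisfy clauses 2--5 on the whole of the ground model $\omega_2$, the values of $i$ being finite. (We shall see that cardinals are preserved.) For $n\in\omega$, $\xi<\omega_2$ and finite $F\subseteq\xi$, put
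$$h_n(\xi)=\{\zeta:c(\zeta,\xi)>n\},\qquad U_n(\xi,F)=h_n(\xi)\setminus\bigcup_{\gamma\in F}h_0(\gamma).$$
Let $\TT_0$ be the topology generated by the sets $h_0(\xi)$ and their complements. Let $\TT_n$ be generated by $\TT_0$ together with the sets $h_n(\xi)$.

\begin{prop}\label{topologies}
For each $n\in\omega$:
\begin{enumerate}[(a)]
\item the sets $U_n(\eta,F)$, for finite $F\subseteq\eta$, form a local base of $\TT_n$ at $\eta$;
\item $\TT_n$ is Hausdorff, locally compact and scattered;
\item $\TT_n\subseteq\TT_{n+1}$, and the map $\xi\mapsto r_\xi|n$ is locally constant in $\TT_n$.
\end{enumerate}
\end{prop}

\begin{proof}
For any $\eta,\xi$ and $n$ there is a finite $F\subseteq\eta$ such that $V=U_0(\eta,F)$ satisfies
\begin{equation}\label{local}
V\cap h_n(\xi)=\begin{cases}V\cap h_n(\eta)&\text{if }\eta\in h_n(\xi),\\ \emptyset&\text{if }\eta\notin h_n(\xi).\end{cases}
\end{equation}
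Take $F=\{\xi\}$ if $\xi<\eta$, and $F=\emptyset$ if $\xi=\eta$. If $\xi>\eta$, take $F=i(\{\eta,\xi\})$ and use clause 5. Applying \eqref{local} first for $0$ and then for $n$ gives (a).

If $\eta<\xi$, the clopen set $h_0(\eta)$ separates $\eta$ from $\xi$. The least element $\eta$ of a nonempty set is isolated in that set by $h_0(\eta)$. So all the topologies are Hausdorff and scattered.

The sets $h_0(\xi)$ are $\TT_0$-compact, by induction on $\xi$: some member of a given open cover contains a set $U_0(\xi,F)$, and the rest of $h_0(\xi)$ lies in the compact set $\bigcup_{\gamma\in F}h_0(\gamma)$. By \eqref{local}, the set $h_n(\xi)\subseteq h_0(\xi)$ is $\TT_0$-closed, and $\TT_n$ and $\TT_0$ induce the same topology on it. So it is a compact neighborhood of $\xi$ in $\TT_n$, which proves (b).

Finally, (c) follows from the inclusions $U_{n+1}(\eta,F)\subseteq U_n(\eta,F)$ and from clause 3.
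\end{proof}

\section{Amalgamating labelled conditions}

Throughout this section $r$ is fixed, $p_1=(D_1,c_1,i_1)$ and $p_2=(D_2,c_2,i_2)$ are conditions in $\PP_{f,r}$, and $R=D_1\cap D_2$.

\begin{defi}\label{twins}
Let $0<N<\omega$. We say that $(p_1,p_2)$ is a pair of \emph{$N$-twins} if there is an order-preserving bijection $e:D_1\to D_2$, fixing each point of $R$ and with $\xi\leq e(\xi)$ for all $\xi\in D_1$, such that:
\begin{enumerate}[(a)]
\item $c_1(\zeta,\xi)=c_2(e(\zeta),e(\xi))\leq N$ for all distinct $\zeta,\xi\in D_1$;
\item $i_1$ and $i_2$ agree on $[R]^2$;
\item $r_\xi|N=r_{e(\xi)}|N$ for all $\xi\in D_1$.
\end{enumerate}
\end{defi}

Following \cite{JS}, for $\zeta\in D_2$ we let $\delta(\zeta)$ be the least $\rho\in R$ with $c_2(\zeta,\rho)>0$. If there is no such $\rho$, then $\delta(\zeta)$ is undefined. Note that $\zeta\leq\delta(\zeta)$.

\begin{lema}\label{delta}
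Let $(p_1,p_2)$ be a pair of $N$-twins, $\zeta\in D_2$ and $\xi\in R$. If $\delta(\zeta)$ is undefined, then $c_2(\zeta,\xi)=0$. Otherwise
$$c_2(\zeta,\xi)=\min\{c_2(\zeta,\delta(\zeta)),c_1(\delta(\zeta),\xi)\}.$$
\end{lema}

\begin{proof}
The first assertion is clear. Let $\rho=\delta(\zeta)$ and recall that $c_1$ and $c_2$ agree on $R\times R$. If $\xi<\rho$, both sides are $0$. If $\xi=\rho$, the equality is trivial. If $\xi>\rho$, then $i_2(\{\rho,\xi\})\subseteq R\cap\rho$ by \ref{twins}(b). By the minimality of $\rho$, clause 5 for $p_2$ applies to $\zeta,\rho,\xi$ and gives the equality.
\end{proof}

The next lemma is the labelled counterpart of Lemma 2.7 of \cite{BK}. It produces a common extension in which, up to the precision $N$, the points of $D_2$ cannot tell a point of $D_1$ from its twin.

\begin{lema}\label{amalgamation}
Let $(p_1,p_2)$ be a pair of $N$-twins, as witnessed by $e$. Assume that (A) and (B) of Definition \ref{strong} hold for $a=D_1$ and $b=D_2$. Then there is $q\leq p_1,p_2$ such that for all $\zeta\in D_1$, $\xi\in D_2$ and $n<N$,
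$$c_q(\zeta,\xi)>n\quad\text{if and only if}\quad c_2(e(\zeta),\xi)>n.$$
\end{lema}

\begin{proof}
Let $D=D_1\cup D_2$. For $k=1,2$ and $\zeta\in D$ we define a point $g_k(\zeta)\in D_k$ and a number $\mu_k(\zeta)\leq\omega$:
\begin{itemize}
\item if $\zeta\in D_k$, then $g_k(\zeta)=\zeta$ and $\mu_k(\zeta)=\omega$;
\item if $\zeta\in D_1\setminus D_2$, then $g_2(\zeta)=e(\zeta)$ and $\mu_2(\zeta)=N$;
\item if $\zeta\in D_2\setminus D_1$ and $\delta(\zeta)$ is defined, then $g_1(\zeta)=\delta(\zeta)$ and $\mu_1(\zeta)=c_2(\zeta,\delta(\zeta))$.
\end{itemize}
In the remaining case $g_1(\zeta)$ is undefined and $\mu_1(\zeta)=0$. Put
\begin{equation}\label{defc}
c(\zeta,\xi)=\min\{\mu_k(\zeta),c_k(g_k(\zeta),\xi)\}\qquad(\zeta\in D,\ \xi\in D_k),
\end{equation}
the value being $0$ if $g_k(\zeta)$ is undefined. For $\xi\in R$ the two choices of $k$ give the same value: use \ref{twins}(a) if $\zeta\in D_1$, and Lemma \ref{delta} if $\zeta\in D_2\setminus D_1$. Clearly $c$ extends $c_1$ and $c_2$.

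Let $i$ extend $i_1$ and $i_2$, which is possible by \ref{twins}(b), and put $i(\{\eta,\xi\})=f(\{\eta,\xi\})\cap D$ for the remaining pairs. The equivalence in the statement is immediate from \eqref{defc}. So we only have to show that $q=(D,c,i)$ is a condition.

Clauses 1 and 4 are clear. Clause 2 holds because $\zeta\leq g_k(\zeta)$, and because $\mu_k(\zeta)$ is finite for $\zeta\notin D_k$. Clause 3 holds because $r_\zeta$ and $r_{g_k(\zeta)}$ agree below $\mu_k(\zeta)$, while $r_{g_k(\zeta)}$ and $r_\xi$ agree below $c_k(g_k(\zeta),\xi)$.

For clause 5, fix $\zeta,\eta,\xi\in D$ with $\eta<\xi$, $c(\zeta,\eta)>0$, and $c(\zeta,\gamma)=0$ for all $\gamma\in i(\{\eta,\xi\})$. The case $\zeta=\eta$ is trivial, so assume that $\zeta<\eta$.

\medskip
\noindent\textit{Case 1. $\eta,\xi\in D_k$ for some $k$.}

Here $\mu_k(\zeta)>0$. By \eqref{defc}, the point $\zeta'=g_k(\zeta)$ satisfies $c_k(\zeta',\eta)>0$ and $c_k(\zeta',\gamma)=0$ for all $\gamma\in i_k(\{\eta,\xi\})$. Hence $c_k(\zeta',\xi)=\min\{c_k(\zeta',\eta),c_k(\eta,\xi)\}$. Taking the minimum of both sides with $\mu_k(\zeta)$ gives the required equality.

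\medskip
In the other two cases $D_1\cap\eta\subseteq i(\{\eta,\xi\})$ by (A), so
\begin{equation}\label{zero}
c(\zeta,\gamma)=0\quad\text{for all }\gamma\in D_1\cap\eta.
\end{equation}
As $c(\zeta,\zeta)=\omega$, it follows that $\zeta\in D_2\setminus D_1$.

\medskip
\noindent\textit{Case 2. $\eta\in D_1\setminus D_2$ and $\xi\in D_2\setminus D_1$.}

Since $c(\zeta,\eta)>0$, the point $\delta(\zeta)$ is defined and $\delta(\zeta)\leq\eta$. The inequality is strict because $\eta\notin R$. But $c(\zeta,\delta(\zeta))>0$, contrary to \eqref{zero}. So this case does not occur.

\medskip
\noindent\textit{Case 3. $\eta\in D_2\setminus D_1$ and $\xi\in D_1\setminus D_2$.}

We claim that
\begin{equation}\label{root}
c_2(\zeta,\rho)=\min\{c_2(\zeta,\eta),c_2(\eta,\rho)\}\quad\text{for all }\rho\in R\cap\xi.
\end{equation}
If $\rho<\eta$, both sides are $0$, by \eqref{zero} and clause 2. If $\eta<\rho<\xi$, then (B) gives
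$$i_2(\{\eta,\rho\})\subseteq f(\{\rho,\eta\})\cap D\subseteq f(\{\xi,\eta\})\cap D=i(\{\eta,\xi\}),$$
so clause 5 for $p_2$ applies to $\zeta,\eta,\rho$. This proves \eqref{root}.

As $c_2(\zeta,\eta)>0$, the labels $c_2(\zeta,\rho)$ and $c_2(\eta,\rho)$ are positive for the same $\rho\in R\cap\xi$. If there is no such $\rho$, then each of $\delta(\zeta)$ and $\delta(\eta)$ is undefined or greater than $\xi$. Then $c(\zeta,\xi)=c(\eta,\xi)=0$, as required. Otherwise the least such $\rho$ equals both $\delta(\zeta)$ and $\delta(\eta)$, and \eqref{defc} and \eqref{root} give
\begin{align*}
c(\zeta,\xi)&=\min\{c_2(\zeta,\rho),c_1(\rho,\xi)\}\\
&=\min\{c_2(\zeta,\eta),c_2(\eta,\rho),c_1(\rho,\xi)\}=\min\{c(\zeta,\eta),c(\eta,\xi)\}.\qedhere
\end{align*}
\end{proof}

\section{The main consistency result}

To treat all heights at once we use a product. Let $I$ be a nonempty set, and for $\nu\in I$ let $r^\nu=(r^\nu_\xi)_{\xi<\omega_2}$ be a sequence in $\omega^\omega$. Let $\QQ$ be the finite support product of the forcings $\PP_{f,r^\nu}$. Its conditions are the finite partial functions $p$ on $I$ with $p(\nu)\in\PP_{f,r^\nu}$. The objects added by the $\nu$-th coordinate are denoted by $U^\nu_n(\xi,F)$ and $\TT^\nu_n$.

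\begin{lema}\label{thinning}
Let $\nu\in I$ and $n,d\in\omega$. For $\alpha<\omega_1$, let $p_\alpha\in\QQ$, $x_\alpha\in\omega_2^d$ and $E_\alpha\in[\omega_2]^{<\omega}$. Then there are $\alpha<\beta<\omega_1$ and $q\leq p_\alpha,p_\beta$ such that $q$ forces
$$x_\alpha(k)\in U^\nu_n\big(x_\beta(k),E_\beta\cap x_\beta(k)\big)\quad\text{for all }k<d.$$
\end{lema}

\begin{proof}
Extend each $p_\alpha$ so that $\nu\in dom(p_\alpha)$ and all coordinates of $p_\alpha$ have the same underlying set $D_\alpha$, which includes $\{\alpha\}$, $E_\alpha$ and the range of $x_\alpha$. Passing to an uncountable set of indices, we arrange the following.
\begin{enumerate}[(i)]
\item The sets $dom(p_\alpha)$ form a $\Delta$-system with root $J$, so that $\nu\in J$.
\item The sets $D_\alpha$ have the same size and form a $\Delta$-system with root $R$. For each $l$, the $l$-th element of $D_\alpha$ is a constant or a strictly increasing function of $\alpha$.
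\item The order-preserving bijection $e_{\alpha\beta}:D_\alpha\to D_\beta$ sends $x_\alpha(k)$ to $x_\beta(k)$ for $k<d$. It also carries the labels of $p_\alpha(\lambda)$ to those of $p_\beta(\lambda)$ for $\lambda\in J$.
\item For $\lambda\in J$, the restriction of $i_{p_\alpha(\lambda)}$ to $[R]^2$ does not depend on $\alpha$.
\end{enumerate}
Item (iv) can be arranged because $f$ has countable values. By (iii) there is $N>n$ which bounds all finite labels of all $p_\alpha(\lambda)$ with $\lambda\in J$. Thinning out once more, we may assume that $r^\lambda_\xi|N=r^\lambda_{e_{\alpha\beta}(\xi)}|N$ for all $\lambda\in J$ and $\xi\in D_\alpha$.

Since $\alpha\in D_\alpha$, the family of the sets $D_\alpha$ is uncountable. Apply the strong property $\Delta$ to it, obtaining $a=D_\alpha$, $b=D_\beta$ and $e=e_{\alpha\beta}$. As $a\neq b$ and $\xi\leq e(\xi)$ for $\xi\in a$, item (ii) shows that $\alpha<\beta$. For each $\lambda\in J$, the pair $(p_\alpha(\lambda),p_\beta(\lambda))$ satisfies the hypotheses of Lemma \ref{amalgamation}; let $q(\lambda)$ be the condition given there. Outside $J$, let $q$ agree with $p_\alpha$ and $p_\beta$ on their domains.

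In $p_\beta(\nu)$, the label of $(x_\beta(k),x_\beta(k))$ is $\omega$, and the label of $(x_\beta(k),\gamma)$ is $0$ for $\gamma\in E_\beta\cap x_\beta(k)$. Hence, in $q(\nu)$, the label of $(x_\alpha(k),x_\beta(k))$ exceeds $n$, and the label of $(x_\alpha(k),\gamma)$ is $0$ for these $\gamma$.
\end{proof}

\begin{teo}\label{hs}
The forcing $\QQ$ is c.c.c. It forces that $(\omega_2,\TT^\nu_n)^d$ is hereditarily separable for all $\nu\in I$ and $n,d\in\omega$.
\end{teo}

\begin{proof}
The chain condition is the case $d=0$ of Lemma \ref{thinning}.

Suppose that $p$ forces $(\omega_2,\TT^\nu_n)^d$ to have a nonseparable subspace. In that subspace one can recursively choose $\omega_1$ points, each outside the closure of its predecessors. By Proposition \ref{topologies}(a), there are then names $\dot x_\alpha$ for points and $\dot E_\alpha$ for finite sets, for $\alpha<\omega_1$, such that $p$ forces
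$$\dot x_\alpha\notin\prod_{k<d}U^\nu_n\big(\dot x_\beta(k),\dot E_\beta\cap\dot x_\beta(k)\big)\quad\text{whenever }\alpha<\beta.$$
Choose $p_\alpha\leq p$ deciding $\dot x_\alpha$ and $\dot E_\alpha$. Lemma \ref{thinning} now gives a contradiction.
\end{proof}

The next theorem, which is proved in ZFC, converts such a sequence of topologies into one tall space.

\begin{teo}\label{tree}
Let $\theta$ be an ordinal and let $(r_\alpha)_{\alpha\leq\theta}$ be a $<^*$-increasing sequence in $\omega^\omega$. Suppose that $\TT_0\subseteq\TT_1\subseteq\cdots$ are locally compact scattered topologies on the set $\theta+1$ such that, for every $n$,
\begin{enumerate}[(i)]
\item all finite powers of $(\theta+1,\TT_n)$ are hereditarily separable;
\item the map $\alpha\mapsto r_\alpha|n$ is locally constant in $\TT_n$.
\end{enumerate}
Then there is an shs($\theta'$) space for every $\theta'\leq\theta$.
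\end{teo}

\begin{proof}
Let $Y_n=(\theta+1,\TT_n)\times\omega$, where $\omega$ is discrete. Let $L_n$ be the subspace of $(Y_n)^n$ consisting of the sequences
$$t=\big((\alpha_0,m_0),\dots,(\alpha_{n-1},m_{n-1})\big)$$
such that
\begin{equation}\label{node}
r_{\alpha_{k+1}}(l)<r_{\alpha_k}(l)\quad\text{whenever }k+1<n\text{ and }m_{k+1}\leq l<n.
\end{equation}
In particular $L_0=\{\emptyset\}$. By (ii), the set $L_n$ is clopen in $(Y_n)^n$, so it is locally compact and scattered. The restriction $t\mapsto t|n$ maps $L_{n+1}$ into $L_n$, and it is continuous because $\TT_n\subseteq\TT_{n+1}$.

Thus $T=\bigcup_nL_n$ is a tree. It has no infinite branch. Indeed, along such a branch \eqref{node} would give $r_{\alpha_{k+1}}<^*r_{\alpha_k}$, and hence $\alpha_{k+1}<\alpha_k$, for every $k$.

For $n\geq1$, let $L_n^*=L_n\cup\{*\}$ be the one-point compactification of $L_n$. For $t\in T$, define $\hat t\in\prod_{n\geq1}L_n^*$ by letting $\hat t(n)=t|n$ if $n$ is at most the length of $t$, and $\hat t(n)=*$ otherwise. Give
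$$K=\{\hat t:t\in T\}$$
the topology inherited from the product.

\medskip
\noindent\textbf{Claim 1.} \textit{$K$ is compact.}

Since $T$ has no infinite branch, a point $x$ of the product lies outside $K$ exactly when, for some $n\geq1$, we have $x(n+1)\in L_{n+1}$ and $x(n)\neq x(n+1)|n$. This is an open condition, because $L_{n+1}$ is open in $L^*_{n+1}$, the restriction map is continuous and $L_n^*$ is Hausdorff. So $K$ is closed in the product.

\medskip
\noindent\textbf{Claim 2.} \textit{$K$ is scattered.}

Suppose that $S\subseteq K$ is nonempty and has no isolated points. For $t\in T$, put $S_t=\{\hat s\in S:s\supseteq t\}$. We find $t_0\subseteq t_1\subseteq\cdots$ with $t_n\in L_n$ and with each $S_{t_n}$ nonempty and open in $S$. This gives an infinite branch of $T$, which is a contradiction.

Start with $t_0=\emptyset$. Given $t_n$, the open set $S_{t_n}$ is not a singleton, so
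$$Z=\{s|(n+1):\hat s\in S_{t_n},\ s\neq t_n\}$$
is a nonempty subset of $L_{n+1}$. Choose $t_{n+1}\in Z$ and an open $W\subseteq L_{n+1}$ with $W\cap Z=\{t_{n+1}\}$. Then $S_{t_{n+1}}=\{x\in S_{t_n}:x(n+1)\in W\}$ is nonempty and open in $S$.

\medskip
\noindent\textbf{Claim 3.} \textit{All finite powers of $K$ are hereditarily separable.}

The map $t\mapsto\hat t$ is continuous on each $L_n$. Hence $K^d$ is a countable union of continuous images of products $L_{n_1}\times\dots\times L_{n_d}$. If $N=n_1+\dots+n_d$, such a product is a continuous image of a subspace of $(Y_N)^N$. The latter space is a countable union of copies of $(\theta+1,\TT_N)^N$, so (i) applies.

\medskip
\noindent\textbf{Claim 4.} \textit{$K^{(\theta)}\neq\emptyset$.}

Call a sequence $t=((\alpha_k,m_k))_{k<n}$ with $n\geq1$ \emph{correct} if $r_{\alpha_{k+1}}(l)<r_{\alpha_k}(l)$ for all $k+1<n$ and all $l\geq m_{k+1}$. Correct sequences belong to $T$. We show by induction on $\alpha\leq\theta$ that $\hat t\in K^{(\alpha)}$ for every correct $t$ whose last ordinal $\alpha_{n-1}$ is $\alpha$.

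Let $\beta<\alpha$. Since $r_\beta<^*r_\alpha$, the sequence $s_m=t^\frown(\beta,m)$ is correct for all large $m$. For these $m$ we have $\hat s_m\in K^{(\beta)}$ by the inductive hypothesis. The point $\hat s_m$ differs from $\hat t$ exactly in the coordinate $n+1$. A compact subset of $L_{n+1}$ contains only finitely many $s_m$, so $\hat s_m$ converges to $\hat t$. Hence $\hat t\in K^{(\beta+1)}$. As $\beta<\alpha$ was arbitrary, $\hat t\in K^{(\alpha)}$. The one-term sequence $((\theta,0))$ is correct, which proves the claim.

\medskip
Now let $\theta'\leq\theta$. Choose an isolated point $x$ of $K^{(\theta')}$ and a clopen $C\subseteq K$ with $C\cap K^{(\theta')}=\{x\}$. Then $C^{(\theta')}=\{x\}$, so $C$ is an shs($\theta'$) space.
\end{proof}

It remains to supply long $<^*$-increasing sequences without losing $f$.

\begin{lema}\label{chain}
It is relatively consistent with ZFC that there are both a function with the strong property $\Delta$ and a $<^*$-increasing sequence of length $\omega_3$ in $\omega^\omega$.
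\end{lema}

\begin{proof}
Start with a function $f$ given by Theorem \ref{BKfunction}. We use the usual forcing $\HH$ for adding such a sequence, which goes back to Hechler \cite{He}. Its conditions are the triples $(F,n,s)$ with $F\in[\omega_3]^{<\omega}$, $n\in\omega$ and $s:F\times n\to\omega$. We put $(F',n',s')\leq(F,n,s)$ if $F'\supseteq F$, $n'\geq n$, $s'\supseteq s$, and $s'(\alpha,l)<s'(\beta,l)$ whenever $\alpha<\beta$ are in $F$ and $n\leq l<n'$. By density, $\HH$ adds a $<^*$-increasing sequence of length $\omega_3^V$.

Two conditions with the same $n$ whose functions agree on the common domain are compatible. By the $\Delta$-system lemma, among any $\omega_1$ conditions there are uncountably many pairwise compatible ones. In particular, $\HH$ preserves cardinals.

Suppose that $p\in\HH$ forces that $\dot a_\alpha$, for $\alpha<\omega_1$, are distinct finite subsets of $\omega_2$ forming a $\Delta$-system. We may assume that $p$ decides the root. Choose $p_\alpha\leq p$ forcing $\dot a_\alpha=\check a_\alpha$, and an uncountable $S\subseteq\omega_1$ such that the $p_\alpha$ with $\alpha\in S$ are pairwise compatible. Then $\{a_\alpha:\alpha\in S\}$ is an uncountable $\Delta$-system in the ground model. Hence it has two members $a_\alpha,a_\beta$ as in Definition \ref{strong}. A common extension of $p_\alpha$ and $p_\beta$ forces that $\dot a_\alpha,\dot a_\beta$ are as in that definition. So $f$ keeps the strong property $\Delta$.
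\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Work in a model of Lemma \ref{chain}, with the function $f$ and the $<^*$-increasing sequence $(s_\alpha)_{\alpha<\omega_3}$. Let $I=\omega_3\setminus\omega_2$. For $\theta\in I$, fix a bijection $\pi_\theta:\omega_2\to\theta+1$ and put $r^\theta_\xi=s_{\pi_\theta(\xi)}$. Force with the corresponding product $\QQ$. By Theorem \ref{hs}, cardinals are preserved.

In the extension, fix $\theta\in I$ and transfer the topologies $\TT^\theta_n$ to $\theta+1$ by means of $\pi_\theta$. By Proposition \ref{topologies} and Theorem \ref{hs}, they satisfy the hypotheses of Theorem \ref{tree} for the sequence $(s_\alpha)_{\alpha\leq\theta}$. So there is an shs($\theta'$) space for every $\theta'\leq\theta$.
\end{proof}

Since shs($\theta$) spaces are cw($\theta$) spaces, this also gives a different proof of the theorem of Mart\'{\i}nez \cite{M} quoted in the introduction.

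\section{The nonexistence of taller spaces}

In this section we work in ZFC, and $\kappa$ is an infinite cardinal. The case needed for Theorem \ref{main}(b) is $\kappa=\omega_1$.

\subsection{Extracting biorthogonal systems.}

The following lemma turns a triangular system of length $\kappa^{++}$ into an almost diagonal one of length $\kappa$. We first choose $\kappa$ almost convergent sequences of length $\kappa^+$. Only afterwards do we pick one term from each, at a common and sufficiently late position.

\begin{lema}\label{extraction}
Let $Z$ be a compact space and $\varepsilon>0$. For $\alpha<\kappa^{++}$, let $z_\alpha\in Z$ and $g_\alpha\in C(Z)$. Assume that:
\begin{enumerate}[(i)]
\item $g_\alpha(z_\alpha)=1$, and $g_\beta(z_\alpha)=0$ whenever $\beta<\alpha$;
\item every nonempty closed $F\subseteq Z$ has a nonempty relatively open subset $W$ such that $|g_\beta(v)-g_\beta(v')|<\varepsilon$ for all $v,v'\in W$ and all $\beta<\kappa^{++}$.
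\end{enumerate}
Then there are ordinals $\alpha_j<\kappa^{++}$ and points $u_j\in Z$, for $j<\kappa$, such that the numbers
$$a_{lj}=g_{\alpha_j}(z_{\alpha_l})-g_{\alpha_j}(u_l)$$
satisfy $a_{jj}=1$, $a_{lj}=0$ for $l>j$, and $|a_{lj}|<\varepsilon$ for $l<j$.
\end{lema}

\begin{proof}
We begin with the almost convergent sequences.

\medskip
\noindent\textbf{Claim.} \textit{For every $A\subseteq\kappa^{++}$ of order type $\kappa^+$ there are a cofinal $A'\subseteq A$ and a point $u\in Z$ such that:}
\begin{enumerate}[(a)]
\item \textit{$g_\beta(u)=0$ for all $\beta<\sup A$;}
\item \textit{for each $\beta<\kappa^{++}$, we have $|g_\beta(z_\alpha)-g_\beta(u)|<\varepsilon$ for all sufficiently large $\alpha\in A'$.}
\end{enumerate}

\medskip
\noindent\textit{Proof of the Claim.} For a cofinal $B\subseteq A$, put
$$F(B)=\bigcap_{\gamma\in B}\overline{\{z_\alpha:\alpha\in B,\ \alpha\geq\gamma\}}.$$
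This is a nonempty closed subset of $F(A)$. Let $W\subseteq F(A)$ be given by (ii). Choose $u\in W$ and a closed neighborhood $V$ of $u$ in $Z$ with $V\cap F(A)\subseteq W$. Since $u\in F(A)$, the set $A'=\{\alpha\in A:z_\alpha\in V\}$ is cofinal in $A$, and (a) follows from (i).

If (b) failed for some $\beta$, then $B=\{\alpha\in A':|g_\beta(z_\alpha)-g_\beta(u)|\geq\varepsilon\}$ would be cofinal in $A$. Any $v\in F(B)$ would lie in $V\cap F(A)\subseteq W$ and satisfy $|g_\beta(v)-g_\beta(u)|\geq\varepsilon$. This contradicts the choice of $W$ and proves the Claim.

\medskip
By recursion on $j<\kappa$, we choose a set $A_j\subseteq\kappa^{++}$ with increasing enumeration $(\alpha(j,\sigma))_{\sigma<\kappa^+}$, a point $u_j\in Z$ and an ordinal $\sigma_j<\kappa^+$ such that:
\begin{enumerate}[1)]
\item $\sup A_l\leq\min A_j$ for $l<j$;
\item (a) and (b) of the Claim hold with $A=A'=A_j$ and $u=u_j$;
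\item $|g_\beta(z_{\alpha(l,\sigma)})-g_\beta(u_l)|<\varepsilon$ whenever $l<j$, $\beta\in A_j$ and $\sigma_j\leq\sigma<\kappa^+$.
\end{enumerate}
Suppose that this has been done below $j$. By 2) and the regularity of $\kappa^+$, for every $\beta<\kappa^{++}$ there is $\sigma(\beta)<\kappa^+$ such that the inequality in 3) holds for all $l<j$ and all $\sigma\geq\sigma(\beta)$. Let $\sigma_j$ be a value which $\sigma(\beta)$ takes for $\kappa^{++}$ many $\beta$. Among these $\beta$, choose a set $A$ of order type $\kappa^+$ lying above all the $A_l$ with $l<j$. The Claim, applied to $A$, gives $A_j$ and $u_j$.

After the recursion, let $\sigma=\sup_{j<\kappa}\sigma_j$, which is less than $\kappa^+$, and put $\alpha_j=\alpha(j,\sigma)$. For $l<j$ we have $|a_{lj}|<\varepsilon$ by 3). For $l\geq j$ we have $\alpha_j<\sup A_l$, so $g_{\alpha_j}(u_l)=0$ and $a_{lj}=g_{\alpha_j}(z_{\alpha_l})$. By (i) and 1), this number is $1$ if $l=j$ and $0$ if $l>j$.
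\end{proof}

\subsection{Scattered spaces and Asplund spaces.}

Recall that a family $(x_j,\varphi_j)_{j<\kappa}$ in $X\times X^*$ with $\varphi_j(x_j)=1$ for all $j$ is \emph{biorthogonal} if $\varphi_l(x_j)=0$ for $l\neq j$. It is \emph{$\varepsilon$-biorthogonal} if $|\varphi_l(x_j)|<\varepsilon$ for $l\neq j$, and \emph{almost biorthogonal} if this holds for some $\varepsilon<1$. A subset of a Boolean algebra is \emph{irredundant} if none of its elements lies in the subalgebra generated by the others. We write $\chi_G$ for the characteristic function of $G$ and $\delta_w$ for the Dirac measure at $w$.

\begin{teo}\label{scattered}
Let $K$ be a compact scattered space with $|K|\geq\kappa^{++}$. Then there are clopen sets $G_j\subseteq K$ and points $w_j,u_j\in K$, for $j<\kappa$, such that $(\chi_{G_j},\delta_{w_j}-\delta_{u_j})_{j<\kappa}$ is a biorthogonal system in $C(K)$. Consequently, $K^2$ has a discrete subspace of cardinality $\kappa$, and the algebra of clopen subsets of $K$ has an irredundant subset of cardinality $\kappa$.
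\end{teo}

\begin{proof}
For $\alpha<\kappa^{++}$, recursively choose an isolated point $z_\alpha$ of $K\setminus\{z_\beta:\beta<\alpha\}$ and a clopen set $H_\alpha$ with $z_\alpha\in H_\alpha\subseteq\{z_\beta:\beta\leq\alpha\}$. Apply Lemma \ref{extraction} with $Z=K$, $g_\alpha=\chi_{H_\alpha}$ and $\varepsilon=1$. Hypothesis (ii) holds because $W$ can be taken to be a singleton. The numbers $a_{lj}$ are integers, so they vanish for all $l\neq j$. Put $G_j=H_{\alpha_j}$ and $w_j=z_{\alpha_j}$.

The open set $G_j\times(K\setminus G_j)$ contains $(w_l,u_l)$ exactly when $l=j$, so these pairs form a discrete subspace of $K^2$. The clopen sets which do not separate $w_j$ from $u_j$ form a subalgebra, and this subalgebra contains $G_l$ exactly when $l\neq j$. So the sets $G_j$ form an irredundant family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
If $|K|\geq\aleph_3$, then $K^2$ has an uncountable discrete subspace by Theorem \ref{scattered} with $\kappa=\omega_1$. So $K^2$ is not hereditarily separable. A space of height at least $\omega_3$ has at least $\aleph_3$ nonempty levels, and hence at least $\aleph_3$ points.
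\end{proof}

\begin{coro}\label{bounds}
Let $K$ be an infinite compact scattered space and let $B$ be an infinite superatomic Boolean algebra. Then:
\begin{enumerate}[(a)]
\item $hL(K)\leq|K|\leq s(K^2)^{++}$;
\item $|B|\leq irr(B)^{++}$;
\item if $C(K)$ has no uncountable biorthogonal system, then its density is at most $\aleph_2$.
\end{enumerate}
\end{coro}

\begin{proof}
Apply Theorem \ref{scattered} with $\kappa=s(K^2)^+$ for (a), to the Stone space of $B$ with $\kappa=irr(B)^+$ for (b), and with $\kappa=\omega_1$ for (c). In (b) and (c) we use that $|B|$ is the weight of the Stone space, that the density of $C(K)$ is the weight of $K$, and that the weight of an infinite compact space is at most its cardinality.
\end{proof}

For general Asplund spaces we use the following theorem of Namioka and Phelps \cite{NP}: if $X$ is Asplund, then every nonempty bounded subset of $X^*$ has nonempty relatively weak$^*$ open subsets of arbitrarily small norm diameter.

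\begin{teo}\label{asplund}
An Asplund space $X$ of density at least $\kappa^{++}$ has an $\varepsilon$-biorthogonal system of cardinality $\kappa$ for every $\varepsilon>0$. In particular, an Asplund space which is hereditarily Lindel\"of in its weak topology has density at most $\aleph_2$.
\end{teo}

\begin{proof}
For $\alpha<\kappa^{++}$, recursively choose $z_\alpha\in X^*$ of norm one which vanishes on $\{x_\beta:\beta<\alpha\}$, and then $x_\alpha\in X$ with $\|x_\alpha\|\leq2$ and $z_\alpha(x_\alpha)=1$. This is possible by the Hahn-Banach theorem, because at most $\kappa^+$ vectors cannot span a dense subspace of $X$.

Let $Z$ be the dual unit ball with the weak$^*$ topology, and put $g_\alpha(z)=z(x_\alpha)$. Hypothesis (ii) of Lemma \ref{extraction} holds, since we can take $W$ of norm diameter less than $\varepsilon/2$. The lemma shows that $(x_{\alpha_j},z_{\alpha_j}-u_j)_{j<\kappa}$ is $\varepsilon$-biorthogonal. For $\varepsilon<1$, the vectors of such a system form a discrete set in the weak topology. Taking $\kappa=\omega_1$ gives the last assertion.
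\end{proof}

The space $K$ of \cite{BK} has $\aleph_2$ points and a hereditarily separable square. Moreover, $C(K)$ has density $\aleph_2$ and is hereditarily Lindel\"of in its weak topology (see Corollary 3.5 of \cite{BK} and its proof), so it has no uncountable almost biorthogonal system. An irredundant family of clopen sets gives a discrete subspace of $K^2$ of the same size, so the clopen algebra of $K$ has countable irredundance. Thus the bounds in Corollary \ref{bounds} and the bound $\aleph_2$ in Theorem \ref{asplund} are consistently attained.

\begin{thebibliography}{99}

\bibitem{BS}
J.~E. Baumgartner and S.~Shelah, \emph{Remarks on superatomic Boolean algebras}, Ann. Pure Appl. Logic \textbf{33} (1987), 109--129.

\bibitem{BK}
C.~Brech and P.~Koszmider, \emph{Thin-very tall compact scattered spaces which are hereditarily separable}, Trans. Amer. Math. Soc. \textbf{363} (2011), 501--519; arXiv:1005.3528.

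\bibitem{He}
S.~H. Hechler, \emph{On the existence of certain cofinal subsets of ${}^\omega\omega$}, Axiomatic set theory, Proc. Sympos. Pure Math., vol.~13, Part II, Amer. Math. Soc., Providence, RI, 1974, pp.~155--173.

\bibitem{H}
C.~S. Hida, \emph{Two cardinal inequalities about bidiscrete systems}, arXiv:1605.03708.

\bibitem{JKR}
I.~Juh\'asz, K.~Kunen, and M.~E. Rudin, \emph{Two more hereditarily separable non-Lindel\"of spaces}, Canad. J. Math. \textbf{28} (1976), 998--1005.

\bibitem{JS}
I.~Juh\'asz and L.~Soukup, \emph{How to force a countably tight, initially $\omega_1$-compact and noncompact space?}, Topology Appl. \textbf{69} (1996), 227--250.

\bibitem{JW}
I.~Juh\'asz and W.~Weiss, \emph{On thin-tall scattered spaces}, Colloq. Math. \textbf{40} (1978/79), 63--68.

\bibitem{K}
P.~Koszmider, \emph{Some topological invariants and biorthogonal systems in Banach spaces}, Extracta Math. \textbf{26} (2011), 271--294; arXiv:1209.4332.

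\bibitem{M}
J.~C. Mart\'{\i}nez, \emph{A consistency result on thin-very tall Boolean algebras}, Israel J. Math. \textbf{123} (2001), 273--284.

\bibitem{MS}
J.~C. Mart\'{\i}nez and L.~Soukup, \emph{A consistency result on long cardinal sequences}, arXiv:1901.08921.

\bibitem{NP}
I.~Namioka and R.~R. Phelps, \emph{Banach spaces which are Asplund spaces}, Duke Math. J. \textbf{42} (1975), 735--750.

\bibitem{N}
S.~Negrepontis, \emph{Banach spaces and topology}, Handbook of set-theoretic topology, North-Holland, Amsterdam, 1984, pp.~1045--1142.

\bibitem{R}
M.~Rabus, \emph{An $\omega_2$-minimal Boolean algebra}, Trans. Amer. Math. Soc. \textbf{348} (1996), 3235--3244.

\bibitem{T}
S.~Todorcevic, \emph{Irredundance in Boolean algebras}, Trans. Amer. Math. Soc. \textbf{339} (1993), 35--44.

\end{thebibliography}

\end{document}
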